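# A short proof of the Deeley–Willett comparison theorem, with a correction in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deeley and Willett compare K-theory with groupoid homology, including the trace pairings, for integer actions and their orbit-breaking subgroupoids. We give one short proof for both classes: both invariants are computed by a punctured mapping torus, and both pairings are the integral of a winding number. We recover their Chern character theorem in full, and their orbit-breaking theorem under weaker hypotheses. Their assertion that integer actions on spaces of dimension at most three are HK-good is false, even for free actions. We give a counterexample and the exact corrected statement.

## 1. Introduction

Let $\varphi$ be a homeomorphism of a locally compact Hausdorff space $X$. Let $Y\subseteq X$ be closed, possibly empty, and put $U=X\setminus Y$. Let $G\subseteq\mathbb Z\ltimes X$ be the open subgroupoid generated by the units and the arrows $x\to\varphi x$ with $x\in U$. Put $A=C_r^*(G)$.

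If $Y=\varnothing$, then $G=\mathbb Z\ltimes X$. If the action is free and $Y$ meets each orbit at most once, then $G$ is Putnam's orbit-breaking groupoid.

Suppose $X$ is compact. An invariant Radon probability measure $\mu$ defines a trace $\tau_\mu$ on $A$. It also defines a functional $\langle\mu,\cdot\rangle$ on the Crainic–Moerdijk group $H_0(G)$, recalled in §3, which we extend by zero to the other degrees. Call $G$ *matched* if there are isomorphisms
$$K_0(A)\cong H_{\rm ev}(G)=\bigoplus_nH_{2n}(G),\qquad K_1(A)\cong H_{\rm od}(G)=\bigoplus_nH_{2n+1}(G),$$
the first of which preserves the class of the unit and carries every $\tau_\mu$ to $\langle\mu,\cdot\rangle$. Following [DW], $G$ is *HK-good* if, in addition, $\mu\mapsto\tau_\mu$ is an affine homeomorphism onto the tracial state space of $A$.

### Previous results

Deeley and Willett [DW] state three comparison theorems.

* For $Y=\varnothing$ there is a Chern character $K_*(A)\to H_{**}(G;\mathbb Q)$. It is a rational isomorphism and respects the Pimsner–Voiculescu (PV) sequences and the pairings (Theorem 5.9).
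* Integer actions on spheres, tori, and compact spaces of covering dimension at most three are HK-good (Theorem 0.6).
* The groupoids obtained by orbit breaking from the point-like and Floyd-type systems of [DPS] are HK-good when $\dim Y\le3$ (Theorem 0.7).

Their proofs are the only ones I know. For actions they use the Connes–Thom isomorphism, crossed-product duality, exterior equivalence, dual traces, group hyperhomology, spectral sequences, integration along the fibre, and Morita invariance of homology. Orbit breaking needs a second argument, based on the excision theorems of Putnam and Matui.

### Results

Define the mapping torus and the *punctured mapping torus* by
$$M_\varphi=(X\times\mathbb R)/\big((x,t+1)\sim(\varphi x,t)\big),\qquad M=M_\varphi\setminus(Y\times\{1\}).$$
The open subset $X\times(0,1)$ of $M$ has complement $U\times\{1\}$. Cohomology means sheaf cohomology, with integer coefficients unless stated otherwise. K-theory has compact supports.

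For compact $X$, classes in $K^1(M)$ are represented by maps $u:M_\varphi\to U(n)$, and classes in $H^1_c(M)$ by maps $g:M_\varphi\to\mathbb T$, in both cases equal to $1$ near $Y\times\{1\}$. Put
$$\operatorname{wind}(g)(x)=\text{the change of }\tfrac1{2\pi}\arg g\text{ along }\{x\}\times[0,1].$$
Fix a continuous $\lambda:\mathbb R\to\mathbb R$ that vanishes near $0$ and satisfies $\lambda(t+1)=\lambda(t)+1$. Let $z(x,t)=e^{2\pi i\lambda(t)}$.

**Theorem A.** *There are isomorphisms*
$$\Phi:K^{i+1}(M)\to K_i(A),\qquad \Psi:H_c^{1-n}(M)\to H_n(G).$$
*They carry the long exact sequences of $X\times(0,1)\subseteq M$ to the PV sequences. If $X$ is compact, then $\Phi[z]=[1]$, $\Psi[z]=[1]$, and*
$$\tau_\mu(\Phi[u])=\int_X\operatorname{wind}(\det u)\,d\mu,\qquad \langle\mu,\Psi[g]\rangle=\int_X\operatorname{wind}(g)\,d\mu .$$

In statements about exact sequences, the conventional signs of connecting and suspension maps are chosen compatibly. The unit and trace formulas are proved with their exact signs.

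**Corollary B.** *The map $\operatorname{ch}_G=\Psi\circ\operatorname{ch}\circ\Phi^{-1}:K_*(A)\to H_{**}(G;\mathbb Q)$ is a rational isomorphism. Together with the Chern characters of $X$ and $U$, it is a morphism of PV sequences. For compact $X$ it preserves the pairings. If the Chern character of $M$ lifts to an integral isomorphism, so does $\operatorname{ch}_G$. For $Y=\varnothing$ it is natural for proper equivariant maps.*

The case $Y=\varnothing$ is [DW, Theorem 5.9].

**Theorem C.** *Let $X$ be compact.*

1. *If $G$ is principal and matched, it is HK-good. If $Y=\varnothing$ and $\varphi$ has a periodic point, $G$ is not HK-good.*
2. *$G$ is matched in each of the following cases:*
   * (a) *$Y=\varnothing$ and $X$ is a sphere or a torus;*
   * (b) *$Y=\varnothing$ and $\dim X\le2$;*
   * (c) *$\dim Y\le3$, the rank map $K^0(X)\to H^0(X)$ is bijective, $K^1(X)=0$, and $H^n(X)=0$ for $n>0$.*
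3. *Let $Y=\varnothing$ and $\dim X\le3$. There is an isomorphism $K_0(A)\cong H_{\rm ev}(G)$ preserving the unit and the pairings. The group $H_{\rm od}(G)$ is $H^0(M)\oplus H^2(M)\oplus H^4(M)$, and $K_1(A)$ is the same set with addition*
$$(r,a,b)+(r',a',b')=(r+r',\ a+a',\ b+b'-aa').\tag{1}$$
*Thus $G$ is matched exactly when these two groups are isomorphic. If $H^*(X)$ is finitely generated, this is equivalent to*
$$\tbinom n2a^2\in nH^4(M)\quad\text{whenever }n\ge1,\ a\in H^2(M),\ na=0.\tag{2}$$
4. *There is a free action on a compact metric space of dimension three with*
$$K_1(A)\cong\mathbb Z\oplus\mathbb Z/4,\qquad H_{\rm od}(G)\cong\mathbb Z\oplus(\mathbb Z/2)^2.$$

Parts 1 and 2(c) give [DW, Theorem 0.7]. They also remove the connectedness and splitting hypotheses from [DW, Proposition 8.8].

Theorem 0.6 of [DW] cannot be proved as printed. It omits freeness, which the examples in [DW] do assume. More seriously, part 4 refutes its three-dimensional case. Theorem C proves its other cases for free actions and determines exactly when the three-dimensional case holds.

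### Method and credit

None of the tools listed under "Previous results" is used here. Beyond textbook K-theory, characteristic classes and sheaf cohomology, the only input is the Pimsner–Voiculescu theorem in the Toeplitz form stated in §2. That theorem involves neither traces nor homology. No lemma of [DW] is used, and orbit breaking needs no separate comparison argument.

Comparing the two theories through a mapping torus is the strategy of [DW]. For $Y=\varnothing$, the K-theory isomorphism and trace formula go back to Connes [Co], and an explicit isomorphism to Paschke [Pa]. The use of determinants and winding numbers follows [Sc, HS, Ex1]. Two-term complexes like the one in §3.1 are known for ample groupoids [FKPS, St].

## 2. The K-theory half of Theorem A

Let $w$ be the canonical unitary multiplier of $C_0(X)\rtimes\mathbb Z$, so that $wfw^*=f\circ\varphi^{-1}$. Then $A$ is generated by $C_0(X)$ and $wC_0(U)$.

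Let $V$ be the unilateral shift and put $s=w\otimes V$. Identify $f$ with $f\otimes1$, and let $\mathcal T$ be the C\*-algebra generated by $C_0(X)$ and $sC_0(U)$. Sending $V$ to $1$ gives an extension
$$0\to J\to\mathcal T\xrightarrow{\ \pi\ }A\to0.$$
For $f\in C_0(U)$ we have
$$f\circ\varphi^{-1}=sfs^*+\kappa(f),\qquad \kappa(f)=(f\circ\varphi^{-1})(1-ss^*)\in J.\tag{3}$$
The two summands are $*$-homomorphisms with orthogonal ranges.

**Pimsner–Voiculescu theorem.** *The inclusion $C_0(X)\to\mathcal T$ and the map $\kappa:C_0(U)\to J$ induce isomorphisms on K-theory.*

This is due to [PV] for $Y=\varnothing$, and was extended to partial automorphisms by Exel [Ex2]. The form above, without separability assumptions, is [Ka, Propositions 8.1 and 8.2] for the correspondence $wC_0(U)$. Its Katsura ideal is $C_0(\varphi U)$, and its Toeplitz and Cuntz–Pimsner algebras are $\mathcal T$ and $A$ by gauge-invariant uniqueness [Ka, §6]. The PV sequence is the six-term sequence of the extension, with these two identifications.

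### 2.1. The isomorphism

Write $\Sigma$ for the suspension of a C\*-algebra. We have
$$B:=C_0(M)=\{F\in C([0,1],C_0(X)):F_1\in C_0(U),\ F_0=F_1\circ\varphi^{-1}\}.$$
Evaluation at $1$ gives an extension $0\to\Sigma C_0(X)\to B\to C_0(U)\to0$.

For $F\in B$, define a path $j(F)$ in $M_2(\mathcal T)$ as follows. First traverse $\operatorname{diag}(F_t,0)$. Then traverse $vF_1v^*$, where the isometric column $v$ runs through
$$\binom{\cos\theta}{\sin\theta}\quad\text{and then}\quad\binom{s\sin\theta}{\cos\theta},\qquad0\le\theta\le\pi/2.\tag{4}$$
Reparametrize the whole path by $[0,1]$. It runs from $\operatorname{diag}(F_0,0)$ to $\operatorname{diag}(sF_1s^*,0)$. By (3), $j$ is a $*$-homomorphism into
$$\mathcal P=\{\gamma\in C([0,1],M_2(\mathcal T)):\gamma(0)-\gamma(1)\in M_2(J)\}.$$
Let $j'(F)$ be the constant path at $j(F)(1)$. Both $j$ and $j'$ are morphisms from the extension for $B$ to
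$$0\to\Sigma M_2(\mathcal T)\to\mathcal P\to\{(a,b)\in M_2(\mathcal T)^2:a-b\in M_2(J)\}\to0.$$

Evaluation at $1$ is split by the constant paths, and $j,j'$ agree at $1$. Hence $j_*-j'_*$ maps the six-term sequence for $B$ to the six-term sequence of the kernel of evaluation,
$$0\to\Sigma M_2(\mathcal T)\to C\to M_2(J)\to0,\qquad C=\{\gamma\in\mathcal P:\gamma(1)=0\}.$$
On the ideals, this map is induced by the suspension of $C_0(X)\to\mathcal T$. On the quotients it is $\kappa_*$, by (3). The PV theorem and the five lemma give $K_*(B)\cong K_*(C)$.

Finally, $\pi:C\to\Sigma M_2(A)$ is surjective, and its kernel is the contractible cone over $M_2(J)$. We obtain an isomorphism
$$\Phi=\pi_*(j_*-j'_*):K_{i+1}(B)\to K_{i+1}(\Sigma A)=K_i(A).$$
Since $C$ is the mapping cone of $M_2(J)\to M_2(\mathcal T)$, its six-term sequence is the shifted PV sequence. This gives the compatibility of exact sequences.

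### 2.2. The unit and the traces

Let $X$ be compact. The class $[z]$ comes from the Bott image of $[1]$ in $K_1(\Sigma C(X))$. Therefore $\Phi[z]=[1]$.

Let $\tau=\tau_\mu$ be the composite of the canonical expectation $A\to C(X)$ with $\mu$, extended to matrices without normalization. The trace of the $K_0$-class of a piecewise smooth unitary loop $\gamma$ over $A$ is
$$\frac1{2\pi i}\int\tau(\dot\gamma\gamma^*)\,dt.\tag{5}$$
Indeed, (5) is additive and homotopy invariant [HS, Lemme 1], and it equals $\tau(p)$ on the Bott loop $e^{2\pi itp}$.

Represent a class in $K^1(M)$ by a map $u$ that is smooth in $t$. This is arranged by convolving in $t$ and taking the unitary part. Then $\Phi[u]$ is represented by $\gamma(t)\gamma(1)^*$, where $\gamma=1+\pi j(u-1)$. The constant factor does not affect (5).

The two arcs (4) contribute nothing. On them $\gamma=1+vbv^*$, with $b=u_1-1$ and with $s$ replaced by $w$. Since $\dot v^*v=0$,
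$$\dot\gamma\gamma^*=\dot v\,bu_1^*\,v^*+v\,b\,\dot v^*.$$
Write $v=(\alpha w^\epsilon,\beta)^T$, where $\epsilon\in\{0,1\}$ and $\alpha^2+\beta^2=1$. For a matrix $y$ over $C_0(U)$, invariance of $\mu$ gives $\tau(wyw^*)=\tau(y)$. Hence
$$\tau(\dot vyv^*)=\tau(vy\dot v^*)=(\alpha\dot\alpha+\beta\dot\beta)\tau(y)=0.$$

Only the first leg remains. As $\operatorname{Tr}(\dot uu^*)$ is the logarithmic derivative of $\det u$,
$$\tau(\Phi[u])=\frac1{2\pi i}\int_X\int_0^1\operatorname{Tr}(\dot uu^*)\,dt\,d\mu=\int_X\operatorname{wind}(\det u)\,d\mu .$$
By §3.3, the last integral depends only on the cohomology class of $\det u$. So the formula holds for every representative $u$. ∎

## 3. The homology half of Theorem A

We recall the definitions from [CM, DW]. Choose a resolution $\mathbb Z\to(\mathcal S^\bullet,\partial)$ by c-soft $G$-sheaves on $X$. Let $G^{(p)}$ be the space of strings $x_0\leftarrow\cdots\leftarrow x_p$, and pull the sheaves back to it along $x_0$. Then $H_*(G)$ is the homology of the complex whose term of degree $n$ is
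$$\bigoplus_{p-m=n}\Gamma_c(G^{(p)};\mathcal S^m).\tag{6}$$
Its differential is $\delta+(-1)^p\partial$. Here $\delta$ is the alternating sum of the maps that delete a vertex, transporting coefficients by the action and summing over fibres.

For the pairing, $X$ is compact and $\mathcal S^0$ is taken to be a $G$-subsheaf, containing $\mathbb Z$, of the locally bounded Borel functions. For example, one can use the continuous real functions, followed by the Godement resolution of their quotient by $\mathbb Z$. The functional $\langle\mu,\cdot\rangle$ integrates the component of a cycle in $\Gamma(X;\mathcal S^0)$. The unit is the constant function $1$ in that component.

The proof below applies to every such choice of resolution, and needs no bound on $\dim X$.

### 3.1. Reduction to two columns

Identify $U$ with the set of arrows $\varphi x\leftarrow x$ for $x\in U$. Then (6) contains the total complex $W$ of
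$$\Gamma_c(U;\mathcal S^\bullet)\xrightarrow{\ 1-\varphi_*\ }\Gamma_c(X;\mathcal S^\bullet),$$
placed in columns $p=1$ and $p=0$.

**Lemma 1.** *The inclusion of $W$ in (6) induces an isomorphism on homology.*

*Proof.* Let $D_k=\{x:x,\varphi x,\dots,\varphi^{k-1}x\in U\}$, with $D_0=X$. A string in $G^{(p)}$ is uniquely described by integers $(n_0,\dots,n_p)$ with minimum $0$ and a point $x\in D_k$, where $k=\max_j n_j$. Its vertices are $\varphi^{n_j}x$, and its arrows have degrees $n_{j-1}-n_j$.

Deleting a vertex cannot increase the width $k$. So the strings of width at most $k$ define a subcomplex $F_k$, and these subcomplexes exhaust (6). Transporting coefficients to $x$ gives
$$F_k/F_{k-1}=E_k\otimes\Gamma_c(D_k;\mathcal S^\bullet).$$
Here $E_k$ is free on the tuples in $\{0,\dots,k\}$ that contain both $0$ and $k$. Its differential is the alternating sum of deletions, with a tuple counted as zero if it no longer contains both.

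For $k\ge2$, prepending the entry $1$ is a contraction of $E_k$. The complexes $E_0$ and $E_1$ are the ordered simplicial chains of a point and of an interval relative to its endpoints. They are chain homotopy equivalent to their subcomplexes $\mathbb Z\cdot(0)$ and $\mathbb Z\cdot(1,0)$, which give the two columns of $W$.

Thus the inclusion of $W$ is a homotopy equivalence on each filtration quotient. Induct on $k$ and pass to the union. ∎

The homological PV sequence is the long exact sequence of the two columns of $W$.

### 3.2. Cutting the mapping torus

Cut $M$ open along the closed embedding $\iota:X\to M$, $x\mapsto(x,\frac12)$. The result is
$$N=\big(X\times[\tfrac12,\tfrac32]\big)\setminus(Y\times\{1\}).$$
The gluing map $q:N\to M$ is proper. Its fibre over $\iota(x)$ consists of $(x,\frac12)$ and $(\varphi^{-1}x,\frac32)$, and its other fibres are single points.

A $G$-sheaf $\mathcal S$ defines a sheaf $\widetilde{\mathcal S}$ on $M$: pull $\mathcal S$ back to the open sets $X\times(0,1)$ and $U\times(\frac12,\frac32)$, and glue using the action. This operation is exact, and $\widetilde{\mathbb Z}=\mathbb Z$. Put $P\mathcal S=q_*q^*\widetilde{\mathcal S}$. Inspection of stalks gives an exact sequence
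$$0\to\widetilde{\mathcal S}\to P\mathcal S\xrightarrow{\ \rm jump\ }\iota_*\mathcal S\to0,\tag{7}$$
where the jump at $x$ is the value at $(x,\frac12)$ minus the value at $(\varphi^{-1}x,\frac32)$.

The complement of $U\times\{1\}$ in $N$ consists of two copies of $X\times[0,1)$. On each, $q^*\widetilde{\mathcal S}$ is pulled back from $X$. It therefore has zero compactly supported cohomology there, by homotopy invariance for the pair $(X\times[0,1],X\times\{1\})$; see [Br, II.11]. Since $q$ is proper with finite fibres, restriction gives
$$H_c^*(M;P\mathcal S)=H_c^*(N;q^*\widetilde{\mathcal S})\cong H_c^*(U;\mathcal S).$$
In degree zero, the inverse extends a section $\sigma$ constantly in $t$. The jump of this extension is $\sigma-\varphi_*\sigma$.

It follows that $P\mathcal S$ and $\iota_*\mathcal S$ are $\Gamma_c$-acyclic whenever $\mathcal S$ is c-soft. By (7), the complex
$$\mathcal L^m=P\mathcal S^m\oplus\iota_*\mathcal S^{m-1},\qquad d(\sigma,f)=(-\partial\sigma,\ \operatorname{jump}\sigma+\partial f),$$
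is a $\Gamma_c$-acyclic resolution of $\mathbb Z$ on $M$. Its complex of compactly supported sections is exactly $W$, with $\Gamma_c(M;\mathcal L^m)=W_{1-m}$. Lemma 1 now gives
$$\Psi:H_c^{1-n}(M)\xrightarrow{\ \cong\ }H_n(G).$$
The same argument works with rational coefficients.

Under $\Psi$, projection onto the column $p=1$ is restriction to $U\times\{1\}$. Inclusion of the column $p=0$ is the connecting map of (7) for $\mathcal S=\mathbb Z$. By naturality this factors through the open subset $X\times(0,1)$. There it is the Mayer–Vietoris map for the two half-intervals, that is, the suspension isomorphism. This proves the compatibility of exact sequences.

### 3.3. The unit and the pairing

Let $X$ be compact, and let $\mathcal E$ be the direct image under $q$ of the sheaf of locally bounded Borel functions on $N$. It contains the sheaf $\mathcal C$ of continuous real functions on $M$. It also contains $\mathcal L^0$, whose sections are locally constant in $t$ on $N$. Consider the exact sequence
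$$\Gamma_c(M;\mathcal E)\to\Gamma_c(M;\mathcal E/\mathbb Z)\to H^1_c(M).\tag{8}$$

Both kinds of cocycle define sections of $\mathcal E/\mathbb Z$.

* A circle-valued map $g$ is a section of $\mathcal C/\mathbb Z$, represented locally by $\frac1{2\pi i}\log g$.
* A cycle $(\sigma,f)\in W_0$ is a section of $\ker(\mathcal L^1\to\mathcal L^2)\cong\mathcal L^0/\mathbb Z$. It is represented locally by primitives $\ell$, which are locally constant in $t$ and have jump $f$.

By naturality, the connecting map in (8) sends each of these to its cohomology class.

Suppose $\Psi[g]=[\sigma,f]$. By (8), there is a bounded, compactly supported Borel function $a$ on $N$ such that, locally on $M$,
$$a=\tfrac1{2\pi i}\log g-\ell+\text{an integer constant}.$$
So $a$ has jump $-f$, and has the same increments in $t$ as $\frac1{2\pi}\arg g$. Extend $a$ by zero over $Y\times\{1\}$, near which $g=1$, and put $b=a(\cdot,1)$. In $M_\varphi$, the segment $\{x\}\times[0,\frac12]$ is $\{\varphi^{-1}x\}\times[1,\frac32]$. Therefore
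$$\begin{aligned}\operatorname{wind}(g)(x)&=\big(b(x)-a(x,\tfrac12)\big)+\big(a(\varphi^{-1}x,\tfrac32)-b(\varphi^{-1}x)\big)\\&=f(x)+b(x)-b(\varphi^{-1}x).\end{aligned}$$
Since $b$ vanishes off $U$, invariance of $\mu$ gives
$$\int\operatorname{wind}(g)\,d\mu=\int f\,d\mu=\langle\mu,\Psi[g]\rangle .$$

For the unit, take $a(x,t)=\lambda(t)-1$. It has compact support in $N$ and jump $-1$. Then $\frac1{2\pi i}\log z-a$ is locally constant and integer-valued on $N$, with jump $1$. It is thus a local primitive of the cycle $(0,1)$. By (8), $\Psi[z]=[1]$. This completes the proof of Theorem A. ∎

**Proof of Corollary B.** The classical Chern character of $M$ is a rational isomorphism and respects long exact sequences. Its component in $H^1_c(M;\mathbb Q)$ sends $[u]$ to $[\det u]$. Theorem A now gives every assertion except naturality. For naturality, use the Godement resolution. All the constructions in §§2.1, 3.1 and 3.2 then commute with pullback along proper equivariant maps. ∎

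## 4. Proof of Theorem C

From now on $X$ is compact.

### 4.1. Traces: part 1

Let $G$ be principal. A tracial state $\tau$ on $A$ restricts to an invariant measure $\mu$. To show that $\tau=\tau_\mu$, it suffices to show that $\tau(w^kf)=0$ for $k\ge1$ and $f\in C_c(D_k)$.

The map $\varphi^k$ has no fixed point in $D_k$. By linearity and a partition of unity, we may assume that $f=h^2$, where $h\ge0$ and $\operatorname{supp}h$ is disjoint from its image under $\varphi^k$. Then $\tau(w^kf)=\tau(hw^kh)=0$. So $\mu\mapsto\tau_\mu$ is a continuous affine bijection of compact Hausdorff spaces, and hence a homeomorphism.

Suppose instead that $Y=\varnothing$ and that there is an orbit of finite size $p$. The normalized trace of the representation on $\ell^2$ of this orbit takes the value $1$ on $w^p$. Every $\tau_\mu$ takes the value $0$ there. ∎

### 4.2. Spheres and tori: part 2(a)

Write $SK^1$ for the kernel of $\det:K^1\to H^1_c$.

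**Lemma 2.** *If $SK^1(M)\cong\bigoplus_{k\ge1}H_c^{2k+1}(M)$ as abstract groups, there is an isomorphism $K_0(A)\cong H_{\rm ev}(G)$ preserving the unit and all pairings.*

*Proof.* The inclusion $\mathbb T=U(1)$ splits $\det$, so $K^1(M)=H^1_c(M)\oplus SK^1(M)$. Use the identity on the first summand and any isomorphism on the second. By Theorem A, both units are $[z]$, and both pairings are the same function of the first coordinate. ∎

Let $Y=\varnothing$. Assume that $H^*(X)$ is free abelian and that the Chern character maps $K^*(X)$ isomorphically onto it. This holds for spheres and tori, by Bott periodicity and the Künneth formula.

Write subscript and superscript $\mathbb Z$ for coinvariants and invariants. The mapping torus gives exact sequences
$$0\to K^{i-1}(X)_{\mathbb Z}\to K^i(M)\to K^i(X)^{\mathbb Z}\to0,$$
$$0\to H^{m-1}(X)_{\mathbb Z}\to H^m(M)\to H^m(X)^{\mathbb Z}\to0.\tag{9}$$
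For $i=m=1$, the maps $(\operatorname{rank},\det,\det)$ form a morphism between them. Rank is equivariantly split, so the snake lemma gives
$$0\to(\ker\operatorname{rank})_{\mathbb Z}\to SK^1(M)\to SK^1(X)^{\mathbb Z}\to0.$$

All these sequences split, since their right-hand terms are subgroups of free abelian groups. Applying the Chern character of $X$ to the outer terms gives
$$K^0(M)\cong H^{\rm ev}(M),\qquad SK^1(M)\cong\bigoplus_{k\ge1}H^{2k+1}(M).$$
By Theorem A and Lemma 2, $G$ is matched. ∎

### 4.3. Low dimensions: parts 2(b), 2(c) and 3

For a locally compact Hausdorff space $Z$, let $h^0(Z)$ be $H^0_c(Z)\times H^2_c(Z)\times H^4_c(Z)$ with addition (1). By the Whitney formula,
$$c=(\operatorname{rank},c_1,-c_2):K^0(Z)\to h^0(Z)$$
is a natural homomorphism. Cup products vanish on a suspension, so applying this to $Z\times\mathbb R$ gives
$$c:K^1(Z)\to h^1(Z):=H^1_c(Z)\oplus H^3_c(Z).$$
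The first component of this map is $\det$.

Under Bott periodicity, $c$ on $K^1(Z\times\mathbb R)$ becomes
$$(\operatorname{rank},c_1):K^0(Z)\to H^0_c(Z)\oplus H^2_c(Z).\tag{10}$$
This holds rationally, because $(c_1,-c_2)=(\operatorname{ch}_1,\operatorname{ch}_2)$ on a suspension. It then holds integrally, because by naturality it suffices to check it on Grassmannians, whose cohomology is torsion-free.

Call $Z$ *low* if $H^n_c(Z)=0$ for $n\ge4$ and $c$ is bijective in both degrees.

**Lemma 3.**

1. *If $Z$ is low, $c$ is bijective for $Z\times\mathbb R$.*
2. *If $F\subseteq Z$ is closed and low, then $c$ is bijective for $Z$ if and only if it is bijective for $Z\setminus F$.*
3. *Compact spaces of covering dimension at most three are low.*

*Proof.* The first statement follows from the definition of $c$ and (10).

For the second, put $O=Z\setminus F$. Since $H^4_c(F)=0$, the long exact cohomology sequence gives a cyclic exact sequence
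$$h^0(O)\to h^0(Z)\to h^0(F)\to h^1(O)\to h^1(Z)\to h^1(F)\to h^0(O).$$
Exactness is checked coordinate by coordinate. The last map is additive because products of coboundary classes vanish. In both theories the connecting maps are induced by the maps of the Puppe sequence. So naturality and (10) show that $c$ maps the K-theory six-term sequence to this one. Apply the five lemma.

Finite sets are low. By the first two statements and induction over skeleta, so are finite complexes of dimension at most three. The K-theory and cohomology of a compact space are direct limits over the nerves of its finite open covers. If its covering dimension is at most three, nerves of dimension at most three are cofinal. This proves the third statement. ∎

**Proposition 4.** *Suppose $X$ and $Y$ are low. Then $K_0(A)\cong H_{\rm ev}(G)$, preserving the unit and the pairings, and*
$$K_1(A)\cong h^0(M),\qquad H_{\rm od}(G)\cong H^0_c(M)\oplus H^2_c(M)\oplus H^4_c(M).$$
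*In particular, $G$ is matched if all products of classes in $H^2_c(M)$ vanish.*

*Proof.* Apply Lemma 3 first to $X\subseteq M_\varphi$, whose complement is $X\times\mathbb R$, and then to $Y\subseteq M_\varphi$, whose complement is $M$. This shows that $c$ is bijective for $M$. The cohomology sequences of the same two pairs give $H^n_c(M)=0$ for $n\ge5$. Hence $K^0(M)\cong h^0(M)$ and $SK^1(M)\cong H^3_c(M)$. Now use Theorem A and Lemma 2. ∎

**Part 2(b).** Here $H^4(M)=H^3(X)_{\mathbb Z}=0$, so the products vanish. ∎

**Part 2(c).** Both $X$ and $Y$ are low, and $H^2(M_\varphi)=0$ by (9). Every class in $H^2_c(M)$ is therefore a coboundary from $H^1(Y)$, so the products vanish. ∎

This case covers both families of [DPS, §§6–7]. A point-like space has the K-theory and cohomology of a point. A Floyd-type space has a map onto the Cantor set that induces an isomorphism on K-theory. The fibres of this map are points or cubes, so it also induces an isomorphism on cohomology, by the Vietoris–Begle theorem. In both families the action is free, so part 1 applies.

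**Part 3.** Only criterion (2) remains to be proved. Assume $H^*(X)$ is finitely generated. By (9), so is $H^*(M)$. In $h^0(M)$ we have
$$n(r,a,b)=\big(nr,\ na,\ nb-\tbinom n2a^2\big).$$

Suppose (2) holds, and write $H^2(M)$ as a direct sum of cyclic groups. Each generator of finite order lifts to an element of $h^0(M)$ of the same order. So the extension
$$0\to H^4(M)\to h^0(M)\to H^0(M)\oplus H^2(M)\to0$$
splits.

Conversely, write $[n]$ for the subgroup killed by $n$. The formula for $n(r,a,b)$ gives
$$\#h^0(M)[n]=\#H^4(M)[n]\cdot\#\{a\in H^2(M)[n]:\tbinom n2a^2\in nH^4(M)\}.$$
If (2) fails for $n$, this is smaller than $\#H^{\rm ev}(M)[n]$. The two groups are then not isomorphic. ∎

If $na=0$, then $2\binom n2a^2=0$. So (2) holds whenever $H^3(X)_{\mathbb Z}$ has no 2-torsion. For example, every orientation-preserving homeomorphism of a closed oriented 3-manifold gives a matched groupoid.

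### 4.4. The counterexample: part 4

Let $\psi$ be the involution of $\mathbb{RP}^3$ induced by $\operatorname{diag}(-1,1,1,1)$. It has degree $-1$, so (9) gives
$$H^0(M_\psi)=\mathbb Z,\qquad H^2(M_\psi)=\mathbb Z/2,\qquad H^4(M_\psi)=\mathbb Z/2.$$

The space $M_\psi$ is the projective bundle $P(\eta\oplus\mathbb R^3)$ over the circle, where $\eta$ is the Möbius line bundle. Let $\xi$ be the tautological line bundle and put $x=w_1(\xi)$. By the projective bundle theorem, $H^*(M_\psi;\mathbb Z/2)$ is free over $H^*(S^1;\mathbb Z/2)$ on $1,x,x^2,x^3$, and
$$x^4=w_1(\eta)\,x^3\ne0.$$
The class $a=c_1(\xi\otimes\mathbb C)$ reduces mod 2 to $x^2$. Hence $a^2\ne0$, and in $h^0(M_\psi)$ we have $2(0,a,0)=(0,0,-a^2)\ne0$. Therefore
$$h^0(M_\psi)\cong\mathbb Z\oplus\mathbb Z/4.$$

To make the action free, let $\mathbb Z_3$ be the 3-adic integers and put
$$X=\mathbb{RP}^3\times\mathbb Z_3,\qquad\varphi(y,k)=(\psi y,k+1).$$
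This is a free action on a compact metric space of dimension three. Its mapping torus $M$ is the inverse limit of the mapping tori $M_m$ of the factors $\mathbb{RP}^3\times\mathbb Z/3^m$.

Each $M_m$ is homeomorphic to the mapping torus of $\psi^{3^m}=\psi$. Each map $M_{m+1}\to M_m$ is a threefold covering. By the transfer, it is injective, hence bijective, on the groups $H^2$ and $H^4$, which have order two. It is also bijective on $H^0$. By continuity, $H^{\rm ev}(M)\cong H^{\rm ev}(M_\psi)$ as graded rings. Proposition 4 now gives
$$K_1(C(X)\rtimes\mathbb Z)\cong\mathbb Z\oplus\mathbb Z/4,\qquad H_{\rm od}(\mathbb Z\ltimes X)\cong\mathbb Z\oplus(\mathbb Z/2)^2.\qquad∎$$

The step that fails in [DW] is in the proof of Corollary 5.10(i). There, the vanishing of products $H^2(M)\times H^2(M)\to H^4(M)$ is inferred from the surjectivity of $H^4_c(X\times(0,1))\to H^4(M)$. The two factors, however, need not come from the suspension.
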